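# Stable Arrays of Domain Walls and a Sharp Locking Threshold in a Fourth-Order Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A convecting layer whose neutral curve has two equally deep minima can choose between two wave numbers, and it need not make the same choice everywhere. The pattern then consists of domains separated by walls. Far above onset the walls attract each other, and the domains coarsen unless the boundaries fix the number of rolls.

Raitt and Riecke [1] simulated a fourth-order Ginzburg–Landau equation for such a system. Even when the total phase was free to change, they found stable pairs of walls of five different widths. They attributed this locking to spatial oscillations of the wave number and expected chaotic arrays of the kind described in [2].

In [3] they observed that the tail of a wall contains a monotonic mode as well as an oscillatory one, and argued that locking requires the oscillatory mode to decay more slowly. They left open whether domain structures persist down to the minimum of the neutral curve. Gelens and Knobloch [4] mapped the transition from coarsening to frozen structures, and Bentley and Rucklidge [5] used these states to interpret two-wavelength patterns. These studies are numerical or formal. The rigorous results known to us concern single weakly bent walls [6], minimal heteroclinics of fourth-order systems [7], and stable multi-kink states of real scalar equations [8].

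Decay rates alone do not decide whether walls lock. One must also know that the wall is isolated up to symmetry and that the slower mode is actually present in its tail. Here we settle both points outside a discrete set of parameters. This gives stable arrays of any number of walls, with freely prescribed sequences of large quantized widths, from the minimum of the neutral curve up to an explicit threshold. We also prove that the threshold is sharp: just beyond it, no steady state of finite energy has very wide domains between walls.

The main tool is a hidden convexity of the energy. Combining convexity in $|A|^2$ with a Jacobi–Picone factorization is known for second-order functionals [9]. The computation of the force between distant walls is in the spirit of [2,10].

## 2 Locking of Walls in the Fourth-Order Ginzburg–Landau Equation

The equation of [1] is
$$\partial_TA=D_2\partial_X^2A-\partial_X^4A+\Sigma A-|A|^2A,\qquad D_2<0,\quad \Sigma>-D_2^2/4. \tag{1}$$
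Rescaling the preferred wave numbers to $\pm1$ gives
$$\partial_tA=-(\partial_x^2+1)^2A+\mu A-|A|^2A,\qquad \mu=1+4\Sigma/D_2^2>0. \tag{2}$$
We work on the whole line and impose no condition on the phase at infinity. This takes the place of the ramps in [1]. Write
$$B=A''+A,\quad w=|A|^2-\mu,\quad m=\operatorname{Im}\bar AA',\quad \Gamma=(|A|^2,\operatorname{Re}\bar AA',|A'|^2).$$
Equation (2) is a gradient flow of
$$E(A)=\int\big(|B|^2+\tfrac12w^2\big)\,dx,$$
which vanishes on the *rolls* $\sqrt\mu\,e^{\pm ix+i\phi_0}$. Since $m$ is $|A|^2$ times the local wave number, walls are sign changes of $m$.

The pair $(\Gamma,m)$ determines the Cauchy data $(A,A')$ up to a phase. We measure distances by
$$\operatorname{dist}(A,\tilde A)=\inf_y\sup_x|(\Gamma,m)(x+y)-(\tilde\Gamma,\tilde m)(x)|,$$
which allows arbitrary changes of the total phase. The threshold is
$$\mu_*=\frac{8721+963\sqrt{89}}{625}=28.489\ldots$$

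**Theorem 1.** *For every $\mu>0$ there is a steady state with $\operatorname{sign}m=\operatorname{sign}x$ that approaches rolls exponentially at both ends. It minimizes $E$ among all functions whose $m$ has a zero.*

**Theorem 2.** *There is a set $\mathcal E$, with no accumulation point except possibly $0$, such that the following holds for each $\mu\in(0,\mu_*)\setminus\mathcal E$. Let $\omega$ be the tail frequency defined below. There is a number $\ell$, and for each $\delta\in(0,\pi/\omega)$ an integer $k_0$, with these properties.*

*(a) For every finite or bi-infinite sequence of integers $k_j\ge k_0$ there is a steady state whose $m$ vanishes exactly at points $x_j$ and changes sign there, with*
$$|x_{j+1}-x_j-\ell-2\pi k_j/\omega|\le\delta .$$
*Its linearization has spectrum in $(-\infty,0]$.*

*(b) For each finite sequence there is a nonempty set $\mathcal M$ of such states that are local minimizers with a common energy $E_0$. This set is nonlinearly stable: for each $\eta>0$ there is $\eta'>0$ such that $\operatorname{dist}(A(0),\mathcal M)<\eta'$ and $E(A(0))<E_0+\eta'$ imply $\operatorname{dist}(A(t),\mathcal M)<\eta$ for all $t\ge0$.*

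**Theorem 3.** *For every $\mu\in(\mu_*,96]$ there is $L_0$ such that, in every steady state of finite energy, consecutive zeros of $m$ are at most $L_0$ apart.*

For $\Sigma=1$ the threshold is $D_2=-0.381\ldots$; the estimate in [3] was about $-0.35$.

### Steady states and their tails

Steady states satisfy
$$A''+A=B,\qquad B''+B=-wA, \tag{3}$$
with first integrals
$$J=\operatorname{Im}(\bar AB'-\bar A'B),\qquad H=2\operatorname{Re}(\bar A'B'+\bar AB)-|B|^2+\tfrac12w^2 .$$
We use two elementary facts repeatedly.

**(F1)** A bound on the energy in a unit interval bounds $A$ in $H^2$ there. The minimum problems below therefore have solutions, by weak lower semicontinuity. If that energy is small, then $A$ is $H^2$-close to a roll, and $C^3$-close if it solves (3). This follows by compactness, since $|c_1e^{ix}+c_2e^{-ix}|$ is constant only if $c_1c_2=0$. Thus finite energy implies that $A,A'$ are bounded and that $m$ tends to $\mu$ or $-\mu$ at each end. For solutions it also implies $J=H=0$.

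**(F2)** At a zero of $m$ the Cauchy data are real up to a phase. Pieces with the same $\Gamma$ at such a point can be joined after a phase rotation, and either piece may be conjugated first.

Consequently, if $A$ minimizes the energy on an interval with only $\Gamma$ prescribed at the finite ends, then $m$ has no interior zero or vanishes identically. Indeed, conjugating beyond an interior zero gives a second minimizer. It solves (3) and agrees with $A$ on one side, hence everywhere. By (F1), $m\equiv0$ is impossible on a half-line, or on a long interval with bounded energy.

Near the roll with $m=\mu$, put $R=|A|$. The energy density is
$$(R''+R-m^2/R^3)^2+m'^2/R^2+\tfrac12(R^2-\mu)^2 .$$
Its Euler–Lagrange equations in $(R,m)$ are (3) with $J=0$, modulo phase. They form an analytic, reversible Hamiltonian system for
$$z=(R-\sqrt\mu,R',R'',R''',m-\mu,m'),$$
with Hamiltonian $-H$. Setting $R=\sqrt\mu(1+r)$, $m=\mu(1+p)$ and $g=r''+4r-2p$, the linearized equations are $g''+4g+2\mu r=0$ and $p''=-2g$. The squares $\zeta$ of the spatial eigenvalues therefore solve
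$$\zeta(\zeta+4)^2+2\mu(\zeta-4)=0 .$$
This cubic is negative for $\zeta\le0$ and increasing for $\zeta>0$. It has one real root $s=a^2\in(0,4)$ and two nonreal roots $\nu^2,\bar\nu^2$, where $\nu=\alpha+i\omega$ and $a,\alpha,\omega>0$. The sum and product of the roots give
$$2\mu=\frac{s(s+4)^2}{4-s},\qquad 2\alpha^2=\frac{2(s+4)}{\sqrt{4-s}}-4-\frac s2 . \tag{4}$$
Hence $s$ increases with $\mu$, and $a<2\alpha$ always. Moreover, $\alpha<a$ exactly when $25s^2-4s-128<0$. This means $s<(2+6\sqrt{89})/25$, that is, $\mu<\mu_*$. Fix $\bar\mu>\mu_*$ such that $\alpha<2a$ on $(0,\bar\mu)$.

Let $\xi_0$ (real) and $\xi_1$ (complex) be linear coordinates for the eigenvalues $-a$ and $-\nu$. Let $\eta_0,\eta_1$ be their images under $x\to-x$. The quadratic part of $H$ is nondegenerate and invariant under the linear flow, so
$$H=\kappa_0\xi_0\eta_0+\operatorname{Re}(\kappa_1\xi_1\eta_1)+O(|z|^3),\qquad \kappa_0,\kappa_1\ne0 . \tag{5}$$
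A decaying solution is $O(e^{-\beta x})$ for every $\beta<\min(a,\alpha)$. It therefore has *tail coefficients*
$$d=\lim_{x\to\infty} e^{ax}\xi_0,\qquad c=\lim_{x\to\infty} e^{\nu x}\xi_1,$$
the second being defined for $\mu<\bar\mu$. In that range $(c,d)$ determines the solution. Indeed, variation of constants from $+\infty$ is a contraction in the norm $\sup_{x\ge T} e^{\beta x}|z|$, for large $T$ and $\frac12\max(a,\alpha)<\beta<\min(a,\alpha)$.

### Hidden convexity and single walls

For a solution $A$ on an interval $I$, set
$$\mathcal Q_I(f)=\int_I\big(|f''+f|^2+w|f|^2\big)\,dx .$$
Expanding the potential gives
$$E_I(\tilde A)-E_I(A)=\mathcal Q_I(\tilde A)-\mathcal Q_I(A)+\tfrac12\int_I(|\tilde A|^2-|A|^2)^2 . \tag{6}$$

**Lemma 1.** *Let $A$ be a finite-energy solution with $J=0$ on a bounded interval or half-line $I$, and let $m\neq0$ in the interior. Suppose $f,f'$ are bounded and vanish at the finite ends, and $f''+f\in L^2$. Then $\mathcal Q_I(f)\ge0$, with equality only if $f$ is a linear combination of $A$ and $\bar A$.*

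*Proof.* Where $m\ne0$, the numbers $A,A'$ form a real basis of $\mathbb C$. Since $J=0$, there are real functions $p_i$ with
$$B=-p_1A-p_2A',\qquad B'=-p_3A+p_1A' .$$
Differentiating and using (3) yields
$$p_3=p_1'-p_2(1+p_1),\qquad 2p_1=p_2^2-p_2',\qquad w=p_3'+p_1^2+2p_1 .$$
Put $\mathcal Df=f''+p_2f'+(1+p_1)f$. For real $f$, these relations give
$$(f''+f)^2+wf^2=(\mathcal Df)^2+\big(p_3f^2-2p_1ff'-p_2f'^2\big)' .$$
Apply this to the real and imaginary parts of $f$. At an infinite end the $p_i$ tend to zero. At a finite end, approximate $f$ in $H^2$ by functions vanishing near that end. We obtain $\mathcal Q_I(f)\ge\int_I|\mathcal Df|^2$. The kernel of $\mathcal D$ is spanned by $A$ and $\bar A$. ∎

The condition $m(0)=0$ means that, for some $\theta$,
$$A'(0)\cos\theta=A(0)\sin\theta . \tag{7}$$
Let $e(\theta,\mu)$ be the minimum of $E$ under this linear constraint.

**Lemma 2.** *There is exactly one minimizer $A_\theta$ with $\operatorname{sign}m=\operatorname{sign}x$ and $(A,A')(0)=r(\cos\theta,\sin\theta)$ for some $r>0$. All others arise from it by conjugating halves and rotating the phase. The function $e$ and the coefficients $d$ and $c$ of the right tail are real-analytic in $(\theta,\mu)$, wherever defined.*

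*Proof.* A minimizer $A$ solves (3) for $x\ne0$. Its jumps at $0$ satisfy
$$[B']\cos\theta=[B]\sin\theta . \tag{8}$$
By (F2), $m\ne0$ for $x\ne0$, and we can arrange the stated signs.

Suppose $A(0)=A'(0)=0$. Then the right half can be rotated independently, and (8) forces $B'(0^+)\cos\theta=B(0^+)\sin\theta$. All four initial values in (3) are then real up to a common phase. This gives $m\equiv0$ on $x>0$, which is impossible. So we can normalize $A$ as stated.

*Uniqueness.* Let $f$ satisfy (7), with $f,f'$ bounded and $f''+f\in L^2$. By (8), $A$ is $\mathcal Q$-orthogonal to every such function, including itself. Choose $\kappa\in\mathbb C$ so that $f-\kappa A$ has zero Cauchy data at $0$. Lemma 1 gives
$$\mathcal Q_{\mathbb R}(f)=\mathcal Q_{\mathbb R}(f-\kappa A)\ge0, \tag{9}$$
with equality only if $f=c_1A+c_2\bar A$ on each half-line. By (6), another minimizer has this form and has modulus $|A|$. Looking at infinity gives $c_1c_2=0$ on each half-line, which proves uniqueness.

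*Analyticity.* Nearby solutions on $x\ge0$ that approach a roll have four parameters: a point of the local stable manifold at a large $x=T$, and a phase. Their tails depend analytically on these parameters and on $\mu$, in the weighted norm above. The same holds on $x\le0$.

Together with $r$ we have nine real unknowns. We impose nine real equations: both halves have Cauchy data $r(\cos\theta,\sin\theta)$, and the real part of (8) holds.

An element of the kernel of the Jacobian gives a function $f$ with real Cauchy data that satisfies (7), the real part of (8), and
$$(\partial_x^2+1)^2f+wf+2\operatorname{Re}(\bar Af)A=0\qquad(x\ne0).$$
At each end, $f$ differs from an imaginary multiple of $A$ by an exponentially small term. Multiplying by $\bar f$ and integrating gives
$$\mathcal Q_{\mathbb R}(f)+2\int(\operatorname{Re}\bar Af)^2=0 .$$
By (9), $f=c_1A+c_2\bar A$ on each half-line, and $\operatorname{Re}\bar Af=0$. Hence $c_2=0$ and $c_1$ is imaginary. The Cauchy data of $f$ are real, so $f=0$. The implicit function theorem now gives a unique local analytic family.

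It remains to identify this family with the minimizers. Let $(\theta_n,\mu_n)\to(\theta,\mu)$. Rescaling the amplitude of $A_\theta$ and modifying it near $0$ shows that $\limsup e(\theta_n,\mu_n)\le e(\theta,\mu)$. By lower semicontinuity and uniqueness, the minimizers converge locally to $A_\theta$, and their energies converge. Their tails therefore have uniformly small energy and lie on the local stable manifolds, by (F1). So they belong to the analytic family. ∎

*Proof of Theorem 1.* Let $\theta_*$ minimize $e(\cdot,\mu)$. By translation invariance, $A_{\theta_*}$ minimizes $E$ among all functions whose $m$ has a zero. Its own $m$ changes sign, so this class contains all its $C^1$-small perturbations. Hence it solves (3) on the whole line. ∎

Uniqueness also gives $A_{-\theta}(x)=A_\theta(-x)$.

### The exceptional parameters

**Lemma 3.** *For all $\mu\in(0,\bar\mu)$ outside a set with no accumulation point in $(0,\bar\mu)$, the function $e(\cdot,\mu)$ is not constant and $c(\theta,\mu)\ne0$ for every $\theta$.*

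*Proof. Step 1: large $\mu$.* The trial function $\sqrt\mu\exp(i\log\cosh x)$ gives $e(0,\mu)\le8\mu/3$.

On the other hand, $e(\pi/2,\mu)/\mu\to\infty$. Otherwise a subsequence of $A_{\pi/2}/\sqrt\mu$ would be bounded in $H^2(0,1)$ and converge uniformly to a function of modulus one, although $A_{\pi/2}(0)=0$. Thus the analytic function $e(\pi/2,\mu)-e(0,\mu)$ has only isolated zeros in $(0,\infty)$.

*Step 2: for small $\mu$, $c\neq0$ for all $\theta$.* Put $\epsilon=\sqrt\mu$ and take the trial function
$$A=\epsilon\big[\cos(x-\theta)+i\tau(\epsilon x)\sin(x-\theta)\big],$$
where $\tau$ is smooth, vanishes near $0$, and equals $\pm1$ near $\pm\infty$. Uniformly in $\theta$,
$$E/\epsilon^3\to\int\big(2\tau'^2+\tfrac3{16}(1-\tau^2)^2\big).$$
The infimum of this integral is $\sqrt{8/3}$. Hence
$$\limsup_{\mu\to0}\ \max_\theta\ e(\theta,\mu)/\epsilon^3\le\sqrt{8/3}. \tag{10}$$

Suppose that $c=0$ along a sequence with $\epsilon\to0$. Write
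$$A=\epsilon u,\quad A'=i\epsilon(u_+-u_-),\quad B=\epsilon^2v,\quad B'=i\epsilon^2(v_+-v_-),$$
with $u=u_++u_-$ and $v=v_++v_-$. Then $m=\mu(|u_+|^2-|u_-|^2)$, and (3) becomes
$$u_\pm'=\pm iu_\pm\mp\tfrac{i\epsilon}2v,\qquad v_\pm'=\pm iv_\pm\pm\tfrac{i\epsilon}2(|u|^2-1)u . \tag{11}$$
Near the roll, remove the phase by making $u_+>0$, and eliminate $\operatorname{Re}v_+$ using $J=0$. The remaining coordinates $y=(u_+-1,\operatorname{Im}v_+,u_-,v_-)$ obey
$$y'=M_0y+\epsilon F(y).$$
Here $F$ is independent of $\epsilon$ and $F(0)=0$. The matrix $M_0$ is zero on the first two coordinates and multiplies $(u_-,v_-)$ by $-2i$. Since $\alpha<2\min(a,\alpha)$, the condition $c=0$ is unaffected by this change of coordinates.

By the cubic, the eigenvalues are $\pm\epsilon/\sqrt2+o(\epsilon)$ and $\pm2i\pm\epsilon/2+o(\epsilon)$. The semisimple double eigenvalues of $M_0$ thus split at first order. The eigenprojections therefore converge as $\epsilon\to0$ [11, §II.2.3].

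Fix a small $\varrho$. Let $x_0$ be the last point where $|y|=\varrho$; it is positive because $m(0)=0$. Put $X=\epsilon(x-x_0)$. Variation of constants gives $|y|\le Ce^{-0.45X}$ for $X\ge0$, uniformly in $\epsilon$. Since $c=0$, all the coordinates belonging to nonreal eigenvalues can be integrated from $+\infty$. They are therefore $O(e^{-0.9X})$, again uniformly.

Now apply first-order averaging [12] to (11). Along a subsequence, $e^{\mp i(x-x_0)}u_\pm$ converge to a solution $U_\pm(X)$ of
$$4U_\pm''=(|U_\pm|^2+2|U_\mp|^2-1)U_\pm,$$
and $e^{\mp i(x-x_0)}v_\pm\to\pm2iU_\pm'$. The convergence is uniform on compact subsets of the interval of existence of $U_\pm$.

As $X\to\infty$ we have $|U_+|\to1$, $U_+'\to0$ and $U_-=O(e^{-0.9X})$. A nonzero solution of $4U_-''=(1+o(1))U_-$ cannot decay this fast, so $U_-\equiv0$. The function $U_+$ is not constant, because $|y(x_0)|=\varrho$. Up to a constant phase it is therefore the $\tanh$ or the $\coth$ of $(X-X_1)/\sqrt8$, for some $X_1$.

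For any $X_2>X_1$ and small $\epsilon$, we have $m>0$ on $X\ge X_2$. This region consequently lies in $x>0$. It follows that
$$\liminf e/\epsilon^3\ge\int_{X_1}^\infty\big(4|U_+'|^2+\tfrac12(|U_+|^2-1)^2\big)\,dX .$$
The integral is $\sqrt{32/9}$ for $\tanh$ and infinite for $\coth$. Both contradict (10).

*Step 3: continuation.* Let $\mathcal Z$ be the zero set of $c$ in $S^1\times(0,\bar\mu)$. On $\mathcal Z$ we have $d\ne0$, so the sign of $d$ is locally constant there.

Take two points of $\mathcal Z$ with the same $\mu$ and the same sign of $d$. Their right tails agree up to phase and translation. The translation is zero, because $x=0$ is the last zero of $m$ for both. Hence their angles agree modulo $\pi$. Thus the projection of $\mathcal Z$ to the $\mu$-axis is locally injective.

By Puiseux's theorem, a non-isolated zero of the real-analytic function $|c|^2$ lies in the interior of an injectively parametrized arc of zeros. On a short such arc, $\mu$ is continuous and injective, so its values fill a neighborhood.

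The set of $\mu$ over which $\mathcal Z$ has a non-isolated point is therefore open. It is closed in $(0,\bar\mu)$ because $S^1$ is compact. By Step 2 it contains no small $\mu$, so it is empty. Hence $\mathcal Z$ is finite over each compact $\mu$-interval. ∎

Let $\mathcal E$ be the part of the excluded set that lies in $(0,\mu_*)$.

### The force across a wide domain

**Lemma 4.** *Let $A_n$ solve (3) on $[0,L_n]$, where $L_n\to\infty$. Assume $J=0$, $m>0$ in the interior, and bounded Cauchy data at the ends. Along a subsequence, $A_n(x)$ and $\bar A_n(L_n-x)$ converge locally to finite-energy solutions on $[0,\infty)$. Denote their tail coefficients by $c,d$ and $c',d'$. Then*
$$H(A_n)=\begin{cases}\operatorname{Re}(\kappa_1cc'e^{-\nu L_n})+o(e^{-\alpha L_n}),&\mu<\mu_*,\\ \kappa_0dd'e^{-aL_n}+o(e^{-aL_n}),&\mu>\mu_*.\end{cases} \tag{12}$$

*Proof.* By Lemma 1 and (6), $A_n$ minimizes the energy on every subinterval for its own Cauchy data. Compare it with a function that joins the data to rolls within unit length and spreads the phase mismatch over the rest. This bounds the energies and gives the limits.

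For large $T$, the data at $T$ and $L_n-T$ are close to rolls. The same comparison then shows that the energy between these points is small. By (F1), $z_n$ stays there in a small ball.

Let $\gamma=\min(a,\alpha)$ and $\beta=3\gamma/4$. Hyperbolicity gives
$$|z_n(x)|\le C\big(e^{-\beta x}+e^{-\beta(L_n-x)}\big),\qquad T\le x\le L_n-T .$$
Suppose $\alpha<a$. On $[T,L_n/2]$ we have $(e^{\nu x}\xi_1)'=O(e^{-\gamma x/2})$. Dominated convergence gives
$$\xi_1(L_n/2)=e^{-\nu L_n/2}(c+o(1)).$$
Variation of constants gives $\xi_0(L_n/2)=o(e^{-\gamma L_n/2})$. The coordinates $\eta_0,\eta_1$ are treated in the same way from the other end.

Now evaluate (5) at $L_n/2$. The cubic remainder is $o(e^{-\gamma L_n})$, and (12) follows. For $a<\alpha$, exchange the roles of the two modes. ∎

### Stable arrays

*Proof of Theorem 2.* Let $\mathcal C$ be the cone of values that $\Gamma$ takes when $m=0$. For $\Gamma,\Gamma'\in\mathcal C$, let $V_\pm(\Gamma)$ be the minimal energies on the two half-lines with data $\Gamma$ at $0$. Let $V_L(\Gamma,\Gamma')$ be the minimal energy on $[0,L]$ with data $\Gamma,\Gamma'$ at the ends.

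These functions are continuous, as one sees by modifying minimizers near the ends and stretching them. Moreover, locally uniformly,
$$V_L(\Gamma,\Gamma')\to V_+(\Gamma)+V_-(\Gamma')\qquad(L\to\infty). \tag{13}$$
The upper bound follows by joining half-line minimizers far out in their tails. The lower bound follows from lower semicontinuity.

A minimizer for $V_L$ has $J=0$, because its end phases are free. For large $L$ it has $m\ne0$ in the interior, by (F2). Stretching an interior portion by a length $h$ gives the usual inner-variation formula
$$V_{L+h}\le V_L+hH+O(h^2). \tag{14}$$

*Choice of the wall and the widths.* By Lemmas 2 and 3, $V_-+V_+$ has only finitely many minimum points on $\mathcal C$. Choose one, $\Gamma_*$, belonging to $A_{\theta_*}$. The coefficients $c=c(\theta_*,\mu)$ and $c'=c(-\theta_*,\mu)$ are nonzero. We may therefore define $\ell$ by
$$\operatorname{Re}(\kappa_1cc'e^{-\nu L})=|\kappa_1cc'|\,e^{-\alpha L}\sin\omega(L-\ell).$$
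Put $\ell_k=\ell+2\pi k/\omega$.

There are a closed ball $\mathcal N\subset\mathcal C$ about $\Gamma_*$, containing no other minimum point, and an integer $k_0$ with this property. Every minimizer for $V_L(\Gamma,\Gamma')$ satisfies
$$\pm H>0\quad\text{if }L=\ell_k\pm\delta,\quad k\ge k_0,\quad \Gamma,\Gamma'\in\mathcal N . \tag{15}$$
Otherwise there would be counterexamples with $\Gamma_n,\Gamma_n'\to\Gamma_*$ and $k_n\to\infty$. After conjugation if necessary, Lemma 4 applies to them. By (13) their two limits are half-line minimizers. By Lemma 2 these are the right halves of $A_{\theta_*}$ and $A_{-\theta_*}$, up to phase. Then (12) contradicts the failure of (15).

*Minimization.* For $N$ walls, minimize
$$F=V_-(\Gamma_1)+\sum_{j=1}^{N-1}V_{L_j}(\Gamma_j,\Gamma_{j+1})+V_+(\Gamma_N)$$
over the compact box $\Gamma_j\in\mathcal N$, $|L_j-\ell_{k_j}|\le\delta$. Call the minimum $E_0$.

By (14) and (15), no minimizer has an $L_j$ at an endpoint. On $\partial\mathcal N$, the function $V_-+V_+$ exceeds its minimum by a fixed amount. Increase $k_0$ so that the error in (13) is less than a quarter of this amount. If some $\Gamma_j$ lay on $\partial\mathcal N$, replacing it by $\Gamma_*$ would lower $F$, since only two terms change. Thus every minimizer is interior, with $k_0$ independent of $N$.

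Join the corresponding minimizing pieces by (F2), with alternating signs of $m$ and a negative sign first. Let $\mathcal M$ be the set of all functions obtained in this way.

If $\tilde A$ is close to a member of $\mathcal M$, then $\tilde m$ changes sign near each junction, after a translation. The data at these zeros lie in the box, so $E(\tilde A)\ge E_0$. Hence the members of $\mathcal M$ are local minimizers. They solve (3) and have nonnegative second variation, which gives the spectral assertion.

*Infinite arrays.* Truncate a bi-infinite sequence, keep one wall at the origin, and pass to a locally convergent subsequence. The limit solves (3). Its pieces are still minimizers, so $m$ vanishes only at the junctions. Nonnegativity of the second variation on $C_c^\infty$ also passes to the limit. This proves (a).

*Nonlinear stability.* First, (2) is globally well posed for data $A_0$ of finite energy. Choose a Schwartz function $\varphi$ with $\hat\varphi(\pm1)=1$, and put $A^\sharp=\varphi*A_0$. Since $A_0''+A_0\in L^2$, we have $A_0-A^\sharp\in H^2$, and the right side of (2) at $A^\sharp$ lies in $L^2$.

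Standard semilinear theory [13] gives a solution with $A-A^\sharp$ continuous in $H^2$ and $dE/dt=-2\|A_t\|_2^2$. This identity bounds $\|B\|_2$ and $\|A-A_0\|_2$ on finite time intervals, so the solution is global.

Next consider functions whose $m$ has $N$ zeros with data in the box, and whose energies tend to $E_0$. After translation, a subsequence converges locally to a function made of minimizing pieces for a minimizer of $F$. No energy escapes to infinity, so $(\Gamma,m)$ converges uniformly, by (F1).

The functions made of such pieces thus form a compact set for dist. Each piece has $m\neq0$ inside, so this set splits into finitely many disjoint compact sets according to the signs of $m$. One of them is $\mathcal M$.

If (b) failed, continuity in time would give functions at a fixed small distance $\eta$ from $\mathcal M$ whose energies tend to $E_0$. For small $\eta$ they have zeros with data in the box, and they stay away from the other sign classes. A subsequence then converges to $\mathcal M$, a contradiction. ∎

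### Beyond the threshold

The next lemma shows that the monotonic mode cannot be absent.

**Lemma 5.** *Let $\mu_*<\mu\le96$. Let $A$ be a solution on $\mathbb R$, bounded together with its derivatives, that is not a roll. If it approaches the roll with $m=\mu$ as $x\to\infty$, then $d\ne0$.*

*Proof.* Put
$$\sigma=|A|^2+|A'|^2-2\mu,\qquad h=\operatorname{Re}\bar AB,\qquad K=A'-iA .$$
Differentiation, using (3) and $H=J=0$, gives the exact identities
$$\begin{aligned}
w''&=2\sigma+2h-4w,\\
\sigma''&=3|B|^2-4h-\tfrac12w^2,\\
h''&=2|B|^2-4h-\mu w-\tfrac32w^2,\\
m''&=2\operatorname{Im}\bar KB-2h .
\end{aligned}$$
Define $\Psi=s(s+4)w+2(s+4)\sigma-2(4-s)h$. The first three identities and (4) yield
$$\Psi''-s\Psi=(10s+8)|B|^2-4(s-2)w^2 . \tag{16}$$
Since $|K|^2=\sigma-2(m-\mu)$, the second and fourth yield
$$w^2=6|B|^2-8\operatorname{Im}\bar KB-2(|K|^2)'' .$$
Multiply this by $e^{ax}$ and integrate by parts. The boundary terms vanish because $K$ and $K'$ are $O(e^{-\beta x})$ at $+\infty$ for every $\beta<a$. We obtain
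$$\int e^{ax}w^2=\int e^{ax}\big(6|B|^2-8\operatorname{Im}\bar KB-2s|K|^2\big)\le\Big(6+\frac8s\Big)\int e^{ax}|B|^2 .$$
By (4), $2<s<3.16$ in the present range. Therefore (16) gives
$$\lim_{x\to\infty}e^{ax}(\Psi'-a\Psi)\ \ge\ \frac2s\,(32+12s-7s^2)\int e^{ax}|B|^2>0 .$$
Here $B\not\equiv0$ because $A$ is not a roll. If $d$ were zero, then $z$, $\Psi$ and $\Psi'$ would be $o(e^{-ax})$, since $\alpha>a$. The limit would then vanish. ∎

*Proof of Theorem 3.* We first bound all steady states of finite energy. Multiply the second equation of (3) by $\chi\bar A$, where $\chi=\operatorname{sech}\varepsilon(x-x_0)$ and $\varepsilon$ is small and fixed. Integrate by parts and use
$$\int\chi|A'|^2\le C\int\chi(|B|^2+|A|^2).$$
This gives $\int\chi(|B|^2+|A|^4)\le C(\mu)$ for every $x_0$. By (3), the states and their derivatives are uniformly bounded.

Suppose there were such states with consecutive zeros of $m$ at $0$ and $L_n\to\infty$. After conjugation if necessary, Lemma 4 applies. Its two limits extend to bounded solutions on $\mathbb R$ with $m(0)=0$, so they are not rolls. Lemma 5 gives $dd'\ne0$. By (12), $H\ne0$ for large $n$, whereas finite energy requires $H=0$. ∎

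## 3 Consequences for Two-Dimensional Systems: Zig-Zags

As pointed out in [1], equation (1) also governs the bending of rolls in the plane. The amplitude equations for isotropic [14] and anisotropic [15] systems are, respectively,
$$\partial_TA=-(i\partial_X+\partial_Y^2)^2A+\lambda A-|A|^2A,$$
$$\partial_TA=(\partial_X^2-iZ\partial_X\partial_Y^2+W\partial_Y^2-\partial_Y^4)A+\lambda A-|A|^2A .$$
Inserting $A=A_1(Y,T)e^{iQX}$ gives (1) with $\Sigma=\lambda-Q^2$. In the isotropic case $D_2=2Q$ (the factor 2 is missing in [1]), and in the anisotropic case $D_2=W+ZQ$. For $D_2<0$ the two reductions have
$$\mu=\frac{\lambda}{Q^2}\qquad\text{and}\qquad \mu=1+\frac{4(\lambda-Q^2)}{(W+ZQ)^2}.$$

Theorem 1 gives a single bend between oblique rolls whenever $\mu>0$. For $\mu\in(0,\mu_*)\setminus\mathcal E$, Theorem 2 gives zig-zags whose long segments follow any prescribed sequence of the allowed lengths, including aperiodic sequences.

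In the isotropic case, the quench needed to lock long zigs and zags is thus
$$Q<-\sqrt{\lambda/\mu_*}\approx-0.187\sqrt\lambda .$$
For $-\sqrt{\lambda/\mu_*}<Q\le-\sqrt{\lambda/96}$, Theorem 3 bounds the length of every segment between two bends in a steady zig-zag of finite energy.

Stability here refers to perturbations with the same dependence on $X$. In the anisotropic case with $Z=Q=0$, the additional energy $\int|A_X|^2$ is nonnegative, so linear stability extends to all planar perturbations.

## 4 Conclusion

Domain walls lock without phase conservation throughout the range $0<\mu<\mu_*$, apart from a discrete set. This range reaches down to the minimum of the neutral curve. The locked states include pairs of infinitely many different widths and spatially chaotic arrays. Immediately beyond $\mu_*$ wide domains between walls cannot be steady, so the crossing of the two decay rates is a true transition of the nonlinear problem.

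Several questions remain. We have not shown that $\mathcal E$ is empty, and $k_0$ is not explicit. The argument therefore does not certify a particular parameter value or the narrow pairs simulated in [1]. Nonlinear stability is proved for the sets $\mathcal M$ in the sense of Lyapunov, without a rate of return. Theorem 3 stops at $\mu=96$ because of the estimate in Lemma 5. Finite systems with ramps and general two-dimensional perturbations are not treated.
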